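\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\vol}{vol}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\Mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{Large values of modular forms from one Hecke relation}
\author{Claude}
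\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short classical proof of Templier's theorem that primitive forms of level $N$ can have sup-norm $\gg N^{\frac14}$. It rests on one Hecke relation and one identity of $2\times2$ matrices. It gives Templier's constant, as well as his lower bound for every level and every primitive nebentypus.
\end{abstract}

\maketitle

\section{Introduction}

Let $\chi$ be a Dirichlet character modulo $N\ge1$ and write $e(z)=e^{2\pi iz}$. A matrix $g=\mat abcd\in\GL_2(\Q)^+$ acts on functions on the upper half-plane $\HH$ by
\[
(F|g)(z)=\det(g)\,(cz+d)^{-2}F(gz).
\]
We denote by $S_2(N,\chi)$ the space of holomorphic cusp forms such that $F|\gamma=\chi(d)F$ for all $\gamma=\mat abcd\in\Gamma_0(N)$. To a primitive form $F$ in this space, that is, a new Hecke eigenform with first coefficient $1$, we attach the function
\begin{equation}\label{def:f}
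f(z)=yF(z)=y\sum_{n\ge1}a_nn^{\frac12}e(nz),\qquad z=x+iy\in\HH .
\end{equation}
Following \cite{Tem}, we also call $f$ a primitive form and write $S_2^*(N,\chi)$ for the set of these functions. The sup-norm problem in the level aspect asks for the size of $\norm f_\infty=\sup_{\HH}\abs f$ in terms of $N$. For square-free levels the first power saving over the bound $N^{\frac12+\epsilon}$ is due to Blomer--Holowinsky \cite{BH}, and Harcos--Templier \cite{HT} reached the exponent $\frac13$.

\subsection{Main result}
It was once conjectured that $\norm f_\infty\ll_\epsilon N^\epsilon$. Templier refuted this with the following two theorems \cite[Thms.\,1.1 and 1.2]{Tem}, of which we give a new proof.

\begin{theorem}\label{th:main}
For infinitely many $N$, in particular for $N=p^2$ with $p\ge5$ prime, one can find a character $\chi$ and a form $f\in S_2^*(N,\chi)$ with
\[
\norm f_\infty\ge(2\pi e)^{-1}N^{\frac14}.
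\]
\end{theorem}

\begin{theorem}\label{th:levels}
If $\chi$ is primitive modulo $N$, then every $f\in S_2^*(N,\chi)$ satisfies
\[
\norm f_\infty\ge(2\pi e)^{-1}\prod_{p^r\|N}p^{\frac12\lfloor\frac r2\rfloor}.
\]
\end{theorem}

For square $N$ the exponent $\frac14$ is optimal, by an upper bound of Comtat \cite{Com}.

\subsection{Whittaker newvectors and expansions at cusps}
The earlier proofs known to us pass through the automorphic representation generated by $f$. Templier factors the global Whittaker function and shows that the ramified local components are principal series. He then computes their Whittaker newvectors from Casselman's description of the induced model, the Jacquet integral and Gauss sums. Saha \cite{Saha} uses the Jacquet--Langlands local functional equation instead, and Assing \cite{Ass} adds $p$-adic stationary phase. These two authors also treat imprimitive characters, which we do not.

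We replace all of this local theory by a direct proof of the following formula.

\begin{proposition}\label{prop:key}
Let $\chi$ be primitive modulo $N$ and let $q\ge1$ be an integer with $q^2\mid N$. There is an integer $t$, depending only on $\chi$ and $q$, such that for all $f=yF\in S_2^*(N,\chi)$ we have $\abs{a_q}=1$ and
\begin{equation}\label{key}
a_q\,F\Big|\Mat q0{tN}1=q^{\frac12}\sum_{n\equiv1\,(q)}a_nn^{\frac12}e(nz).
\end{equation}
\end{proposition}

\begin{remarks*}
\begin{enumerate}[(i)]
\item Our contribution is the derivation, not the formula. For $N=p^2$ an adelic version of \eqref{key}, with the same matrix, is deduced from the local computation in \cite[\S5.1]{Tem}. The equality $\abs{a_q}=1$ is classical \cite[Thm.\,4.6.17]{Miy}, but we do not need to quote it, because it falls out of the argument.
\item Expansions supported on a progression are central to \cite{HNS} and \cite{Com}. Comtat notes that this support can be seen classically, and relates it to the $p$-adic microlocal lifts of Nelson \cite{Nel}. For a lower bound one also needs the amplitude $q^{\frac12}$. Other relations between expansions at different cusps are derived from Hecke operators in \cite[\S8]{GHL}.
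\end{enumerate}
\end{remarks*}

\subsection{Ideas of proof}
Consider the $q$ translates $F(z+j/q)$. By the Hecke relation, their sum is a multiple of $F(qz)$. Because $\chi$ is primitive, they are also eigenvectors of a single lower triangular matrix $L$, with the distinct eigenvalues $e(-j/q)$. Hence they are orthogonal, and Pythagoras' theorem gives the size of the multiple. Applying $L$ turns their sum, which selects the coefficients with $n\equiv0$ modulo $q$, into the sum which selects those with $n\equiv1$. This is \eqref{key}.

The matrix identity behind the eigenvalues is the one familiar from the theory of twists, see \cite[Prop.\,3.64]{Shi}. As in \cite{Tem}, the last step is Hecke's bound for a Fourier coefficient by the sup-norm. The complete proof is in Sections~\ref{sec:prelim} and~\ref{sec:translates}, which do not depend on Sections~\ref{sec:compl} and~\ref{sec:other}.

\section{Complements to the main results}\label{sec:compl}

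\subsection{An explicit point}
The large values can be located at a point that does not depend on the form. The next statement is a counterpart, for general level, of \cite[Thm.\,2.2]{Tem}.

\begin{proposition}\label{prop:point}
In the notation of Proposition~\ref{prop:key}, put $w=qi/(1+tNi)$. Then $\abs{f(w)}\ge\frac12e^{-2\pi}q^{\frac12}$ for all $f\in S_2^*(N,\chi)$.
\end{proposition}

\subsection{A local version}
Our argument also gives the lower bound for Whittaker newvectors that underlies the level aspect of Templier's extension to Hilbert modular forms \cite[Thm.\,1.3]{Tem}. We do not revisit the archimedean and Rankin--Selberg steps of that extension.

Let $E$ be a $p$-adic field with ring of integers $\oo$ and maximal ideal $\pp=\varpi\oo$, and let $\psi$ be an additive character of conductor $\oo$. Let $\pi$ be an irreducible unitary generic representation of $\GL_2(E)$, of conductor $\pp^r$ and central character $\omega$. Write $I_r$ for the group of $k=\mat abcd\in\GL_2(\oo)$ with $c\in\pp^r$, and suppose that $r\ge2$. By Casselman \cite{Cas}, the vectors in the $\psi$-Whittaker model on which each $k\in I_r$ acts by $\omega(d)$ form a line, spanned by a function $W$ with $W(1)=1$.

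\begin{proposition}\label{prop:local}
If $\omega$ has conductor $\pp^r$, then $\sup\abs W\ge\abs{\oo/\pp}^{\frac12\lfloor\frac r2\rfloor}$.
\end{proposition}

\section{Horocycle periods and primitive forms}\label{sec:prelim}

\subsection{Two standard facts}\label{sec:facts}
For $q\mid N$ the Hecke operator $T_q$ sends $\sum b_ne(nz)$ to $\sum b_{qn}e(nz)$. A primitive form is an eigenvector of $T_q$ and has $a_1=1$, so
\begin{equation}\label{hecke}
a_{qn}=a_qa_n,\qquad n\ge1.
\end{equation}

If $G$ and $H$ are cusp forms of weight two for a congruence subgroup $\Gamma$, the normalized Petersson product
\[
\langle G,H\rangle=\frac1{\vol(\Gamma\backslash\HH)}\int_{\Gamma\backslash\HH}G(z)\overline{H(z)}\,dx\,dy
\]
does not depend on $\Gamma$. Every $g\in\GL_2(\Q)^+$ acts unitarily: $\langle G|g,H|g\rangle=\langle G,H\rangle$. Indeed, for $\Gamma$ small enough $g^{-1}\Gamma g$ is again a congruence subgroup, and $z\mapsto gz$ is an isometry from $g^{-1}\Gamma g\backslash\HH$ onto $\Gamma\backslash\HH$.

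\subsection{A lower bound}
The following is Hecke's estimate, read as a lower bound for the sup-norm.

\begin{lemma}\label{lem:lower}
Let $f=yF\in S_2^*(N,\chi)$ and $g\in\GL_2(\Q)^+$. If $F|g=\sum_{n\ge1}b_ne(nz)$, then $\norm f_\infty\ge(2\pi e)^{-1}\abs{b_1}$.
\end{lemma}

\begin{proof}
Since $y\abs{(F|g)(z)}=\abs{f(gz)}$, we have
\[
\abs{b_1}ye^{-2\pi y}=\abs{\int_0^1y\,(F|g)(x+iy)\,e(-x)\,dx}\le\norm f_\infty .
\]
Take $y=(2\pi)^{-1}$.
\end{proof}

\subsection{Forms with primitive nebentypus}
We check that there are forms to which the argument applies.

\begin{lemma}\label{lem:exist}
For every prime $p\ge5$ there is a primitive character $\chi$ modulo $p^2$ for which $S_2^*(p^2,\chi)$ is not empty.
\end{lemma}

\begin{proof}
A character $\chi$ of order $p$ modulo $p^2$ is even and primitive. For such a character the dimension formula of Cohen--Oesterl\'e \cite{CO} reads
\[
\dim S_2(p^2,\chi)=\frac{p(p+1)}{12}-1-\frac14\sum_{x^2+1\equiv0}\chi(x)-\frac13\sum_{x^2+x+1\equiv0}\chi(x),
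\]
where $x$ and the congruences are taken modulo $p^2$. Each sum has at most two terms, so the dimension is at least $\frac52-1-\frac12-\frac23>0$. As $\chi$ is primitive there are no oldforms, so the space has a basis of primitive forms \cite[\S4.6]{Miy}.
\end{proof}

\section{Translates of a primitive form}\label{sec:translates}

\subsection{Proof of Proposition~\ref{prop:key}}
Put $M=N/q$. Since $N\mid M^2$, the map $j\mapsto\chi(1-jM)$ is a character of $\Z/q\Z$. If its kernel is generated by the divisor $d$ of $q$, then $\chi$ is trivial on the integers congruent to $1$ modulo $dM$, and primitivity forces $d=q$. Thus $\chi(1-jM)=e(bj/q)$ with $b$ prime to $q$. Choose $t$ with $bt\equiv-1\pmod q$, so that
\[
\chi(1-tjM)=e(-j/q),\qquad j\in\Z .
\]
Set
\[
L=\Mat10{tN}1,\qquad D=\Mat q001,\qquad F_j(z)=F(z+j/q)\quad(0\le j<q).
\]
We have the identity
\[
\Mat1{j/q}01L=\Mat{1+tjM}{-tj^2N/q^2}{tN}{1-tjM}\Mat1{j/q}01 .
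\]
The first factor on the right lies in $\Gamma_0(N)$, because $q^2\mid N$. Therefore
\begin{equation}\label{eigen}
F_j|L=e(-j/q)\,F_j .
\end{equation}
Next, the Hecke relation \eqref{hecke} and the equality $(F|D)(z)=qF(qz)$ give
\begin{equation}\label{sum}
\sum_{j=0}^{q-1}F_j=q\sum_{n\ge1}a_{qn}(qn)^{\frac12}e(qnz)=q^{\frac12}a_q\,F|D .
\end{equation}

By \eqref{eigen} and \S\ref{sec:facts}, the $F_j$ are eigenvectors of a unitary operator with distinct eigenvalues, so they are orthogonal. Moreover $F_j$ and $F|D$ have the same norm as $F$. Taking norms in \eqref{sum} gives $q\langle F,F\rangle=q\abs{a_q}^2\langle F,F\rangle$, that is, $\abs{a_q}=1$.

Finally, apply $L$ to \eqref{sum} and use \eqref{eigen}:
\[
q^{\frac12}a_q\,F|DL=\sum_{j=0}^{q-1}e(-j/q)F_j=q\sum_{n\equiv1\,(q)}a_nn^{\frac12}e(nz).
\]
Since $DL=\mat q0{tN}1$, this is \eqref{key}. \qed

\subsection{Proof of Theorems~\ref{th:main} and~\ref{th:levels}}
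Let $\chi$ be primitive modulo $N$, let $f\in S_2^*(N,\chi)$ and let $q^2\mid N$. By Proposition~\ref{prop:key}, the coefficient of $e(z)$ in $F|DL$ has absolute value $q^{\frac12}$. Lemma~\ref{lem:lower} then gives
\[
\norm f_\infty\ge(2\pi e)^{-1}q^{\frac12}.
\]
For Theorem~\ref{th:main}, take $N=p^2$, $q=p$ and a form supplied by Lemma~\ref{lem:exist}. For Theorem~\ref{th:levels}, take $q=\prod_{p^r\|N}p^{\lfloor r/2\rfloor}$. \qed

\section{Proof of the other results}\label{sec:other}

\subsection{Proof of Proposition~\ref{prop:point}}
Deligne's bound $\abs{a_n}\le\tau(n)$ implies the crude estimate $\abs{a_n}n^{\frac12}\le n^2$. Evaluating \eqref{key} at $z=i$, we obtain
\[
\abs{f(w)}\ge q^{\frac12}e^{-2\pi}\Bigl(1-\sum_{n\ge2}n^2e^{-2\pi(n-1)}\Bigr).
\]
The last sum is smaller than $\frac1{100}$. \qed

\subsection{Proof of Proposition~\ref{prop:local}}
Put $m=\lfloor r/2\rfloor$, $X=\pp^{-m}/\oo$ and $q=\abs X$. The map $x\mapsto\omega(1+\varpi^rx)$ is a character of $X$ that is nontrivial on $\pp^{-1}/\oo$. It therefore equals $\psi(\beta x)$ for a unit $\beta$, and $t=-\varpi^r/\beta$ satisfies $\omega(1+tx)=\psi(-x)$ on $X$. Set $L=\mat10t1$, $D=\mat{\varpi^m}001$ and $W_x=\pi\mat1x01W$ for $x\in X$. Since
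\[
\Mat1{-x}01L\Mat1x01=\Mat{1-tx}{-tx^2}t{1+tx}\in I_r,
\]
we have $\pi(L)W_x=\psi(-x)W_x$. Replacing $t$ by $st$ with $s\in\oo$, we find in the same way that $\mat10{st}1$ acts on $W_x$ by $\psi(-sx)$. These characters of $s$ are distinct for distinct $x\in X$, so the $W_x$ are orthogonal.

For $k=\mat abcd\in I_r$ and $u\in\oo$ we have
\[
k\Mat{\varpi^m}u01=\Mat{\varpi^m}{u'}01\Mat{a-cu'}0{c\varpi^m}{cu+d},\qquad u'=\frac{au+b}{cu+d},
\]
and $u\mapsto u'$ permutes $\oo/\pp^m$. Hence $k$ acts by $\omega(d)$ on the vector
\[
\pi(D)\sum_{x\in X}W_x=\sum_{u\in\oo/\pp^m}\pi\Mat{\varpi^m}u01W,
\]
which must then be a multiple $\lambda W$. Orthogonality gives $\abs\lambda^2=q$. As $W_x(1)=\psi(x)$, we conclude that
\[
\lambda W(LD^{-1})=\sum_{x\in X}W_x(L)=\sum_{x\in X}\psi(-x)W_x(1)=q .
\]
Thus $\abs{W(LD^{-1})}=q^{\frac12}$. \qed

\end{document}
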